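\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,bm,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{cond}{Condition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\vc}{\bm}
\newcommand{\ol}{\overline}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\Ac}{\overline{\mathbb{A}}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\pin}{{}_{(n)}\vc{\pi}}
\newcommand{\vn}{\underline{v}_n}
\newcommand{\Eopt}{E^{\mathrm{opt}}}
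\newcommand{\rmd}{\mathrm{d}}

\title{\bf Optimal error bounds for last-column-block-augmented truncations of block-structured Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the stationary distribution of a continuous-time Markov chain can be certified from finitely many rows of its generator and a drift condition $\vc{Q}\vc{v}\le-\vc{f}+b\vc{1}_{\bbF_K}$. We first describe, by explicit linear inequalities, the closure of the set of all stationary distributions consistent with this information. We then give an error bound for the last-column-block-augmented truncation as a maximum of finitely many explicit terms. It is at most the computable bounds of Masuyama and of Liu, Li and Masuyama. When the truncation set is a sublevel set of $\vc{v}$, and $\vc{f}$ is a nondecreasing function of $\vc{v}$, no bound using the same information is smaller. For level-wise nondecreasing $\vc{v}$, the bound tends to zero if and only if $\vc{\pi}(\vc{Q}\vc{v})=0$, and under regularity conditions it has the order of the true error. Finally, we treat level-dependent quasi-birth-and-death processes. One of the examples answers a question of Infanger, Glynn and Liu in the negative.
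\end{abstract}

\section{Introduction}\label{sec-intro}

Consider a continuous-time Markov chain $\{(X(t),J(t));t\ge0\}$ on $\bbF=\bigcup_{k\ge0}\bbL_k$, where $\bbL_k=\{k\}\times\bbS_k$ is level $k$. The phase sets $\bbS_k$ are finite, and $\bbS_k=\bbS_1$ for $k\ge1$. We denote states by single letters and write $\vc{Q}=(q(y,z))_{y,z\in\bbF}$ for the generator and $\vc{Q}(k;\ell)$ for its $\bbL_k\times\bbL_\ell$ block. We always assume that $\vc{Q}$ is \emph{ergodic}, meaning stable, conservative, non-explosive, irreducible and positive recurrent. Its stationary distribution vector is $\vc{\pi}$. The column vector of ones is $\vc{e}$, and $|\cdot|$, $(\cdot)^{\pm}$, $\wedge$ (minimum) and $\vee$ (maximum) act element-wise.

Put $\bbF_n=\bigcup_{k\le n}\bbL_k$ and $\ol{\bbF}_n=\bbF\setminus\bbF_n$. For $n\ge1$, the \emph{last-column-block-augmented truncation} (LC-block-augmented truncation) is the generator on $\bbF_n$ obtained from the northwest corner $\vc{Q}_{\bbF_n}$ by adding $\sum_{\ell>n}\vc{Q}(k;\ell)$ to its $(k,n)$ block for each $k\le n$. Let $\pin$ be any stationary distribution vector of this generator, extended by zero to $\bbF$, and let $\pin(k)$ be its part on level $k$. We do not assume that $\pin$ is unique. Our aim is to bound its error under the following condition, which is in force throughout.

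\begin{cond}[$\vc{f}$-modulated drift condition]\label{cond-drift}
We are given $b>0$, an integer $K\ge0$ and column vectors $\vc{v}\ge\vc{0}$ and $\vc{f}\ge\vc{e}$ with
\begin{equation}
\vc{Q}\vc{v}\le-\vc{f}+b\vc{1}_{\bbF_K},\label{drift}
\end{equation}
where $\vc{1}_{\bbF_K}$ is the indicator vector of $\bbF_K$.
\end{cond}

As in Masuyama \cite{Masu17}, we call $E$ an \emph{error decay function} if
\begin{equation}
|\vc{\pi}-\pin|\,\vc{g}\le\frac{\vc{\pi}\vc{g}+1}{2}\,E(n)\quad\mbox{for all }\vc{0}\le\vc{g}\le\vc{f}.\label{type}
\end{equation}
Then $E(n)$ also bounds the relative error $|\vc{\pi}-\pin|\,\vc{g}/\vc{\pi}\vc{g}$ for $\vc{e}\le\vc{g}\le\vc{f}$.

Early computable bounds, such as those in \cite{Masu15,Twee98}, rely on monotonicity or block monotonicity. Masuyama \cite[Theorem~2.1]{Masu17} dispensed with this. He proved that, if $\vc{\pi}\vc{v}<\infty$ and $\pin$ is unique, then (\ref{type}) holds with
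\begin{equation}
E_c(n)=2\sum_{k=0}^n\pin(k)\sum_{\ell>n}\vc{Q}(k;\ell)\{\vc{v}(\ell)+\vc{v}(n)+2c\vc{e}\}\label{Ec}
\end{equation}
and $c=\vc{\pi}\vc{v}+2b/(\beta\ol{\phi}{}_K^{(\beta)})$. Here $\beta>0$ is arbitrary, and $\ol{\phi}{}_K^{(\beta)}>0$ is the increasing limit, as $N\to\infty$, of the computable numbers
\begin{equation}
\ol{\phi}{}_{K,N}^{(\beta)}=\max_{z\in\bbF_N}\min_{y\in\bbF_K}(\vc{I}-\vc{Q}_{\bbF_N}/\beta)^{-1}(y,z),\qquad N\ge K.\label{phi}
\end{equation}
Liu, Li and Masuyama \cite[Theorem~2.1]{LLM18} treated general augmentations and removed the factor $\vc{\pi}\vc{v}$. For the total variation distance their bound is (\ref{Ec}) with $c=b/(\beta\ol{\phi}{}_K^{(\beta)})$; see also \cite[Section~2.2]{Masu19}. Infanger and Glynn \cite{IG22} and Glynn and Zheng \cite{GZ25} derived a posteriori bounds for other truncation approximations from ratio formulas for $\vc{\pi}$. Convergence of the bounds in \cite{IG22} is shown for $\vc{\pi}$-integrable Lyapunov functions.

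A second line of work starts from Courtois and Semal \cite{CS84}. They identified the polytope of possible values of the \emph{conditional} stationary distribution on the truncation set; see \cite{KT20,ZIG22} for extensions. This polytope says nothing about the mass outside the set. Dayar et al.\ \cite{DHSW11} and Kuntz et al.\ (see the survey \cite{KTSB21}) therefore combine the truncated balance equations with a tail or moment bound.

To our knowledge, none of these works determines the best bound that Condition~\ref{cond-drift} permits. We do so here. Our results are as follows.
\begin{enumerate}
\item We find the closure of the set of stationary distributions consistent with the rows of $\vc{Q}$ in $\bbF_n$ and with (\ref{drift}) (Theorem~\ref{thm-set}).
\item We construct an explicit error decay function $E^*$. It equals the worst-case error over that set when $\bbF_n$ is a sublevel set of $\vc{v}$ and $\vc{f}$ is a nondecreasing function of $\vc{v}$ (Theorem~\ref{thm-main}). With or without these conditions, $E^*(n)\le E_c(n)$ for $c=b/(\beta\ol{\phi}{}_{K,N}^{(\beta)})$ and all $\beta>0$, $K\le N\le n$ (Theorem~\ref{thm-compare}).
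\item For level-wise nondecreasing $\vc{v}$, we show that $E^*(n)\to0$ if and only if $\vc{\pi}(\vc{Q}\vc{v})=0$, and we bound $E^*(n)$ by a tail sum of $\vc{\pi}$ (Theorems~\ref{thm-conv} and \ref{thm-rate}).
\end{enumerate}
The gain can be an unbounded factor. For a birth-and-death process with $\pi(k)\propto(k+1)^{-\alpha}$, $\alpha>1$, both $E^*(n)$ and the true error have order $n^{1-\alpha}$. In contrast, (\ref{Ec}) has order at least $n^{2-\alpha}$ for every choice of $\vc{v}$.

Section~\ref{sec-bounds} proves (i) and (ii), and Section~\ref{sec-conv} proves (iii). Section~\ref{sec-appl} treats level-dependent quasi-birth-and-death processes (LD-QBDs) and a question of Infanger, Glynn and Liu \cite{IGL22}. One lemma is proved in the Appendix.

\section{Error Bounds for LC-Block-Augmented Truncations}\label{sec-bounds}

After some preliminaries, we describe the stationary distributions consistent with the available information. We then derive the error decay function $E^*$ and compare it with (\ref{Ec}).

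\subsection{Preliminaries}

Fix $n\ge K\vee1$ and abbreviate $\bbA=\bbF_n$, $\Ac=\ol{\bbF}_n$. Sets used as subscripts denote restrictions, and row vectors on a subset of $\bbF$ are extended by zero. A column vector $\vc{w}\ge\vc{0}$ is \emph{admissible} if $|\vc{Q}|\vc{w}$ is finite. By (\ref{drift}), $\vc{v}$ is admissible. A product $\vc{x}\vc{Q}\vc{w}$ always means $\vc{x}(\vc{Q}\vc{w})$.

Let
\[
\vc{G}=(-\vc{Q}_{\bbA})^{-1},\qquad\vc{H}=\vc{G}\vc{Q}_{\bbA,\Ac}.
\]
For the chain started at $a\in\bbA$, $G(a,z)$ is the mean time spent in $z$ before leaving $\bbA$, and $H(a,\cdot)$ is the distribution of the first state visited in $\Ac$. For admissible $\vc{w}$,
\begin{equation}
\vc{G}(\vc{Q}\vc{w})_{\bbA}=\vc{H}\vc{w}_{\Ac}-\vc{w}_{\bbA}.\label{dynkin}
\end{equation}
For a reference state $o\in\bbA$, put $\vc{\nu}_n=G(o,\cdot)/G(o,o)$. Row $o$ of (\ref{dynkin}) reads
\begin{equation}
\vc{\nu}_n\vc{Q}\vc{w}=\vc{\nu}_n\vc{Q}_{\bbA,\Ac}\vc{w}_{\Ac}-w(o)/G(o,o).\label{nu-id}
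\end{equation}
The strong Markov property at the hitting time of $o$ gives $G(a,z)\ge G(a,o)\nu_n(z)$. Hence
\begin{equation}
\vc{\xi}\ge\xi(o)\vc{\nu}_n\quad\mbox{whenever }\vc{\xi}=\vc{\mu}\vc{G}\mbox{ with }\vc{\mu}\ge\vc{0}.\label{minor}
\end{equation}
Also, $\nu_n(z)/|q(o,o)|$ is the mean time spent in $z$, starting from $o$, until the chain returns to $o$ or leaves $\bbA$. The regenerative formula for $\vc{\pi}$ and recurrence therefore give
\begin{equation}
\pi(o)\vc{\nu}_n\uparrow\vc{\pi},\qquad G(o,o)\uparrow\infty\qquad\mbox{as }n\to\infty.\label{nu-lim}
\end{equation}

The following lemma is essentially known; see Glynn and Zeevi \cite{GZ08}.

\begin{lem}\label{lem-pos}
If $\vc{w}$ is admissible and $\vc{\pi}(\vc{Q}\vc{w})^+<\infty$, then $\vc{\pi}|\vc{Q}\vc{w}|<\infty$ and $\vc{\pi}\vc{Q}\vc{w}\ge0$.
\end{lem}

\begin{proof}
By (\ref{nu-id}), $\vc{\nu}_n(\vc{Q}\vc{w})^-\le\vc{\nu}_n(\vc{Q}\vc{w})^++w(o)/G(o,o)$. Multiply by $\pi(o)$ and let $n\to\infty$, using (\ref{nu-lim}) and monotone convergence.
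\end{proof}

In particular, $\vc{\pi}\vc{f}\le b$.

\subsection{Stationary distributions consistent with the data}

Let $\bbB\subseteq\bbA$ be a set known to contain all entrances to $\bbA$, that is,
\begin{equation}
q(y,a)=0\quad\mbox{for all }y\in\Ac,\ a\in\bbA\setminus\bbB.\label{entrance}
\end{equation}
The choice $\bbB=\bbA$ is always allowed. For LD-QBDs and M/G/1-type chains one may take $\bbB=\bbL_n$.

By the \emph{data} we mean the rows of $\vc{Q}$ indexed by $\bbA$, the quadruple $(b,K,\vc{v},\vc{f})$ and the set $\bbB$. Let $\calQ_n$ be the set of ergodic generators on $\bbF$ that have these rows and satisfy (\ref{drift}) and (\ref{entrance}). Let $\Pi_n$ be the set of their stationary distribution vectors. An error bound deduced from the data alone has to hold for every member of $\Pi_n$.

Let $\calP_n$ be the set of probability vectors $\vc{x}$ on $\bbF$ such that
\begin{align}
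&\vc{x}_{\bbA}=\vc{\mu}\vc{G}\quad\mbox{for some $\vc{\mu}\ge\vc{0}$ supported on }\bbB,\label{P1}\\
&\sum_{y\in\Ac:\,v(y)\le t}x(y)f(y)\le\vc{x}_{\bbA}\vc{Q}(\vc{v}\wedge t)\quad\mbox{for all }t\ge0.\label{P2}
\end{align}
This set depends only on the data. Condition (\ref{P1}) is that of Courtois and Semal \cite{CS84}, with known entrance states as in \cite{KT20,KTSB21}. Letting $t\to\infty$ in (\ref{P2}) gives
\begin{equation}
\vc{x}_{\Ac}\vc{f}\le\vc{x}_{\bbA}\vc{Q}\vc{v}.\label{Pinf}
\end{equation}
In particular, $\vc{x}\vc{f}<\infty$ and $\vc{x}_{\bbA}\ne\vc{0}$.

The next lemma shows that (\ref{P1}) and (\ref{P2}) suffice to build a stationary flow with the required drift. It is proved in Appendix~\ref{app}.

\begin{lem}\label{lem-flow}
Let $\vc{x}\in\calP_n$ have finite support. Then there is a nonnegative matrix $(F(y,z))_{y,z\in\bbF}$, with zero diagonal and finite total sum, such that
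\begin{enumerate}
\item $F(a,z)=x(a)q(a,z)$ for $a\in\bbA$ and $z\ne a$;
\item $F(y,a)=0$ for $y\in\Ac$ and $a\in\bbA\setminus\bbB$;
\item $\sum_zF(y,z)=\sum_zF(z,y)$ for $y\in\bbF$;
\item $\sum_zF(y,z)\{v(z)-v(y)\}\le-x(y)f(y)$ for $y\in\Ac$.
\end{enumerate}
\end{lem}

\begin{thm}\label{thm-set}
The closure of $\Pi_n$ in the norm $\vc{x}\mapsto|\vc{x}|\vc{f}$ is $\calP_n$.
\end{thm}

\begin{proof}
We first show that $\vc{\pi}\in\calP_n$. The balance equations on $\bbA$ give (\ref{P1}) with $\vc{\mu}=\vc{\pi}_{\Ac}\vc{Q}_{\Ac,\bbA}$. Let $y\in\Ac$. If $v(y)\le t$, then $(\vc{Q}(\vc{v}\wedge t))(y)\le(\vc{Q}\vc{v})(y)\le-f(y)$. If $v(y)>t$, then $(\vc{Q}(\vc{v}\wedge t))(y)\le0$. So Lemma~\ref{lem-pos} with $\vc{w}=\vc{v}\wedge t$ gives (\ref{P2}). The same argument applies to each member of $\calQ_n$, and thus $\Pi_n\subseteq\calP_n$. The conditions defining $\calP_n$ are preserved under limits in the norm, so $\calP_n$ is closed.

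Conversely, let $\vc{x}\in\calP_n$. Deleting mass in $\Ac$ and renormalizing preserves (\ref{P1}) and (\ref{P2}). Since $\vc{x}\vc{f}<\infty$, we may therefore assume that $\vc{x}$ has finite support. Take $F$ from Lemma~\ref{lem-flow}. For $\epsilon>0$, let $\vc{Q}^\epsilon$ be the conservative $q$-matrix with
\[
q^\epsilon(y,z)=\frac{F(y,z)+\epsilon\pi(y)q(y,z)}{x(y)+\epsilon\pi(y)},\qquad z\ne y.
\]
It is stable and irreducible. By (i), (ii) and (iv), it agrees with $\vc{Q}$ in the rows of $\bbA$ and satisfies (\ref{entrance}) and (\ref{drift}). By (iii), $(\vc{x}+\epsilon\vc{\pi})\vc{Q}^\epsilon=\vc{0}$.

We claim that the jump chain of $\vc{Q}^\epsilon$ is recurrent. It has the invariant measure
\[
\sigma(y)=\sum_zF(y,z)+\epsilon\pi(y)|q(y,y)|.
\]
A step from $y$ can be realized as follows. With probability $\sum_zF(y,z)/\sigma(y)$ it is an \emph{$F$-step}, with destination chosen in proportion to $F(y,\cdot)$. Otherwise it is a step of the jump chain of $\vc{Q}$. Starting from $o$, the mean number of visits to $y$ before the first return to $o$ is at most $\sigma(y)/\sigma(o)$; this holds for any invariant measure of an irreducible chain \cite[Theorem~1.7.6]{Norr97}. So the mean number of $F$-steps before the return is at most $\sum_{y,z}F(y,z)/\sigma(o)<\infty$. Almost surely on the event of no return, there is thus a time $k$ after which the chain takes only $\vc{Q}$-steps and avoids $o$. For each $k$ this has probability zero, because $\vc{Q}$ is recurrent. The claim follows.

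A chain with a recurrent jump chain is non-explosive. An irreducible non-explosive chain whose balance equations have a probability solution is positive recurrent \cite[Theorems~2.7.1 and 3.5.3]{Norr97}. Hence $\vc{Q}^\epsilon\in\calQ_n$ and $(\vc{x}+\epsilon\vc{\pi})/(1+\epsilon)\in\Pi_n$. As $\epsilon\downarrow0$, this vector converges to $\vc{x}$ in the norm.
\end{proof}

\subsection{The optimal error decay function}

In this subsection $\vc{p}$ is any probability vector supported on $\bbA$; the main case is $\vc{p}=\pin$. For a row vector $\vc{\xi}\ge\vc{0}$ on $\bbA$ and a number $s\ge0$, let $\Delta(\vc{\xi},s)$ be the solution $E\ge0$ of the piecewise linear equation
\begin{equation}
(2|\vc{\xi}-\vc{p}|-E\vc{\xi})^+\vc{f}+(2-E)^+s=E.\label{Delta}
\end{equation}
The left side is continuous and nonnegative, and it is nonincreasing in $E$. So the solution exists, is unique and is continuous in $(\vc{\xi},s)$. For $E\ge0$, we have $\Delta(\vc{\xi},s)\le E$ exactly when the left side of (\ref{Delta}) is at most $E$, that is, when
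\begin{equation}
|\vc{\xi}-\vc{p}|\,\vc{g}+s'\le\frac{\vc{\xi}\vc{g}+s'+1}{2}\,E\quad\mbox{for all }\vc{0}\le\vc{g}\le\vc{f},\ 0\le s'\le s.\label{Delta2}
\end{equation}
It follows that $\Delta$ has convex sublevel sets, is nondecreasing in $s$, and satisfies
\begin{equation}
\Delta(\vc{\xi},s)\ge2s/(1+s).\label{Delta-low}
\end{equation}
When $\vc{p}=\pin$, the smallest number $E(n)$ satisfying (\ref{type}) is $\Delta(\vc{\pi}_{\bbA},\vc{\pi}_{\Ac}\vc{f})$. The smallest one that can be deduced from the data is therefore
\begin{equation}
\Eopt(n):=\sup_{\vc{x}\in\Pi_n}\Delta(\vc{x}_{\bbA},\vc{x}_{\Ac}\vc{f})=\sup_{\vc{x}\in\calP_n}\Delta(\vc{x}_{\bbA},\vc{x}_{\Ac}\vc{f}),\label{Eopt}
\end{equation}
where the equality is due to Theorem~\ref{thm-set}.

We now replace $\calP_n$ by a finite set. Put
\[
\ol{v}_{\bbB}=\max_{a\in\bbB}v(a),\qquad\vn=\inf_{y\in\Ac}v(y),\qquad\omega_*=\inf_{y\in\Ac}1/f(y),
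\]
and, with $\sup\emptyset=0$,
\[
\omega(t)=\begin{cases}\sup\{1/f(y):y\in\Ac\},&0\le t\le\ol{v}_{\bbB},\\ \sup\{1/f(y):y\in\Ac,\ v(y)\ge t\},&t>\ol{v}_{\bbB},\end{cases}
\qquad\Omega(t)=\int_0^t\omega(r)\,\rmd r.
\]
The function $\omega$ is nonincreasing with values in $[0,1]$. Define
\[
\vc{\psi}=\vc{H}\vc{v}_{\Ac}-\vc{v}_{\bbA},\qquad\vc{\chi}=\vc{H}\,\Omega(\vc{v})_{\Ac}-\Omega(\vc{v})_{\bbA}.
\]
Write $\vc{\iota}_a$ for the unit row vector at $a$. Let $\calM$ consist of the following vectors, where $a,a'\in\bbB$:
\[
\vc{\iota}_a\ \mbox{ if }\psi(a)\ge0,\qquad\quad\psi(a)\vc{\iota}_{a'}-\psi(a')\vc{\iota}_a\ \mbox{ if }\psi(a)>0>\psi(a').
\]
They generate the cone of all $\vc{\mu}\ge\vc{0}$ on $\bbB$ with $\vc{\mu}\vc{\psi}\ge0$, as one sees by cancelling the negative terms of $\vc{\mu}\vc{\psi}$ against positive ones. With each $\vc{\mu}\in\calM$ we associate three pairs
\begin{equation}
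(m,M)=(0,0),\qquad(\omega_*\vc{\mu}\vc{\psi},\ \vc{\mu}\vc{\psi}),\qquad(\vc{\mu}\vc{\chi}\vee\omega_*\vc{\mu}\vc{\psi},\ \vc{\mu}\vc{\psi}).\label{pairs}
\end{equation}
They represent extreme values of the mass and the $\vc{f}$-weighted mass outside $\bbA$ when the flow into $\bbA$ is $\vc{\mu}$. Let $\calV_n$ be the finite set of the resulting points
\[
(\vc{\xi},s)=\frac{(\vc{\mu}\vc{G},\,M)}{\vc{\mu}\vc{G}\vc{e}+m},
\]
and define
\[
E^*(n)=\max_{\calV_n}\Delta(\vc{\xi},s),\qquad
D_f^*(n)=\max_{\calV_n}\{|\vc{\xi}-\vc{p}|\vc{f}+s\},\qquad
D^*(n)=2\max_{\calV_n}(\vc{p}-\vc{\xi})^+\vc{e}.
\]

The following is our main error bound.

\begin{thm}\label{thm-main}
Let $n\ge K\vee1$, and let $\vc{p}$ be a probability vector supported on $\bbF_n$.
\begin{enumerate}
\item We have $|\vc{\pi}-\vc{p}|\,\vc{e}\le D^*(n)$, $|\vc{\pi}-\vc{p}|\,\vc{f}\le D_f^*(n)$ and
\[
|\vc{\pi}-\vc{p}|\,\vc{g}\le\frac{\vc{\pi}\vc{g}+1}{2}\,E^*(n)\quad\mbox{for all }\vc{0}\le\vc{g}\le\vc{f}.
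\]
\item If $\ol{v}_{\bbB}\le\vn$, in particular if $\bbF_n$ is a sublevel set of $\vc{v}$, then
\begin{equation}
\sup_{\vc{x}\in\Pi_n}|\vc{x}-\vc{p}|\,\vc{e}=D^*(n)=2\max_{a\in\bbB}\sum_{z\in\bbA}\left(p(z)-\frac{G(a,z)}{(\vc{G}\vc{e})(a)+\chi(a)}\right)^{+}.\label{TV}
\end{equation}
\item If, in addition, $\vc{f}$ is a nondecreasing function of $\vc{v}$ on $\Ac$, then
\[
\Eopt(n)=E^*(n),\qquad\sup_{\vc{x}\in\Pi_n}|\vc{x}-\vc{p}|\,\vc{f}=D_f^*(n).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) Write $\vc{\pi}_{\bbA}=\vc{\mu}\vc{G}$, $m=\vc{\pi}_{\Ac}\vc{e}$ and $s=\vc{\pi}_{\Ac}\vc{f}$. Clearly $\omega_*s\le m$, and (\ref{Pinf}) and (\ref{dynkin}) give $s\le\vc{\mu}\vc{\psi}$. Since $\omega$ is nonincreasing, $\Omega(t')-\Omega(t)\le\omega(t)(t'-t)$ for all $t,t'\ge0$. For $y\in\Ac$ we also have $\omega(v(y))\ge1/f(y)$, and so
\[
(\vc{Q}\,\Omega(\vc{v}))(y)\le\omega(v(y))\,(\vc{Q}\vc{v})(y)\le-1.
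\]
Lemma~\ref{lem-pos} and (\ref{dynkin}) now give $m\le\vc{\pi}_{\bbA}\vc{Q}\,\Omega(\vc{v})=\vc{\mu}\vc{\chi}$.

As $\vc{\mu}\vc{\psi}\ge0$, we can write $\vc{\mu}=\sum_jc_j\vc{\mu}_j$ with $c_j\ge0$ and $\vc{\mu}_j\in\calM$. Let $(m_{ji},M_{ji})$, $i=1,2,3$, be the pairs (\ref{pairs}) of $\vc{\mu}_j$. The three points $\sum_jc_j(m_{ji},M_{ji})$ are
\[
(0,0),\qquad(\omega_*\vc{\mu}\vc{\psi},\vc{\mu}\vc{\psi}),\qquad(m^+,\vc{\mu}\vc{\psi}),\qquad\mbox{with }m^+\ge\vc{\mu}\vc{\chi}\ge m.
\]
Their convex hull contains a point $(m,\tilde s)$ with $\tilde s\ge s$. Indeed, take $\tilde s=\vc{\mu}\vc{\psi}$ if $m\ge\omega_*\vc{\mu}\vc{\psi}$, and $\tilde s=m/\omega_*$ otherwise. If $\theta_1,\theta_2,\theta_3$ are the convex weights of this point, then
\[
(\vc{\pi}_{\bbA},\tilde s,1)=\sum_{j,i}c_j\theta_i\,(\vc{\mu}_j\vc{G},\ M_{ji},\ \vc{\mu}_j\vc{G}\vc{e}+m_{ji}).
\]
Thus $(\vc{\pi}_{\bbA},\tilde s)$ lies in the convex hull of $\calV_n$. Each of the three functions maximized over $\calV_n$ has convex sublevel sets and is nondecreasing in $s$. Its value at $(\vc{\pi}_{\bbA},s)$ is therefore at most its maximum over $\calV_n$. Since $|\vc{\pi}-\vc{p}|\,\vc{e}=2(\vc{p}-\vc{\pi}_{\bbA})^+\vc{e}$, this proves (i).

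(ii) and (iii) The set $\calV_n$ depends only on the data. So (i) holds for every member of $\Pi_n$, and each supremum is at most the corresponding bound. To prove the reverse inequalities, we approximate points of $\calV_n$ by points $(\vc{x}_{\bbA},\vc{x}_{\Ac}\vc{f})$ with $\vc{x}\in\calP_n$ and use Theorem~\ref{thm-set}.

Let $a\in\bbB$ satisfy $v(a)\le\vn$. Put $k_a(r)=\sum_{y\in\Ac:\,v(y)\ge r}H(a,y)$ for $r>v(a)$, and $k_a(r)=0$ otherwise. By (\ref{dynkin}) and Tonelli's theorem,
\begin{equation}
\vc{\iota}_a\vc{G}\vc{Q}(\vc{v}\wedge t)=\int_0^tk_a(r)\,\rmd r,\quad
\psi(a)=\int_0^\infty k_a(r)\,\rmd r,\quad
\chi(a)=\int_0^\infty\omega(r)k_a(r)\,\rmd r.\label{ka}
\end{equation}
For each $r$ with $k_a(r)>0$, choose measurably a state $y(r)\in\Ac$ with $v(y(r))\ge r$. Define $\tilde{\vc{x}}$ by
\begin{equation}
\tilde{\vc{x}}_{\bbA}=\vc{\iota}_a\vc{G},\qquad\tilde x(z)=\frac1{f(z)}\int_{\{r:\,y(r)=z\}}k_a(r)\,\rmd r,\quad z\in\Ac.\label{extremal}
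\end{equation}
Since $v(y(r))\le t$ implies $r\le t$, (\ref{ka}) shows that $\tilde{\vc{x}}$ satisfies (\ref{P2}). Hence $\tilde{\vc{x}}/\tilde{\vc{x}}\vc{e}\in\calP_n$. Moreover,
\begin{equation}
\tilde{\vc{x}}_{\Ac}\vc{f}=\psi(a),\qquad\tilde{\vc{x}}_{\Ac}\vc{e}=\int_{\{k_a>0\}}\frac{k_a(r)}{f(y(r))}\,\rmd r.\label{extremal2}
\end{equation}

Now assume $\ol{v}_{\bbB}\le\vn$. Then the construction applies to every $a\in\bbB$, we have $\calM=\{\vc{\iota}_a:a\in\bbB\}$, and $\omega(r)=\sup\{1/f(y):y\in\Ac,\ v(y)\ge r\}$ for all $r\ge0$. In particular, $\chi(a)\ge\omega_*\psi(a)$, so the third pair in (\ref{pairs}) is $(\chi(a),\psi(a))$. This pair has the largest $m$, which gives the formula for $D^*(n)$ in (\ref{TV}). Given $\epsilon>0$, let $y(r)$ be the first state, in a fixed enumeration of $\Ac$, with $v(y)\ge r$ and $1/f(y)\ge\omega(r)-\epsilon$. By (\ref{ka}) and (\ref{extremal2}), $\tilde{\vc{x}}_{\Ac}\vc{e}$ is within $\epsilon\psi(a)$ of $\chi(a)$. The point given by the third pair is thus approximated, which proves (ii).

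Under the hypothesis of (iii), the infimum of $1/f$ over any nonempty set $\{y\in\Ac:v(y)\ge r\}$ is $\omega_*$. We may then choose $y(r)$ with $1/f(y(r))\le\omega_*+\epsilon$ instead, which approximates the point given by the second pair. The first pair is realized by $\vc{\iota}_a\vc{G}/(\vc{G}\vc{e})(a)$, which is in $\calP_n$ by (\ref{ka}). This proves (iii).
\end{proof}

\begin{rem}
Part (iii) covers exponential drift ($\vc{f}$ proportional to $\vc{v}$), subgeometric drift ($\vc{f}$ a nondecreasing concave function of $\vc{v}$) and Foster's condition ($\vc{f}=\vc{e}$). Since $\vc{p}$ is arbitrary, the optimality statements are not confined to LC-block-augmented truncations. For example, under their hypotheses our bounds for the approximations of \cite{IG22} are at most the bounds given there for jump processes, when the latter use the single Lyapunov function $\vc{v}$. The vector $\pin$ with $n<K$ is covered by applying the theorem on $\bbF_K$.
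\end{rem}

\begin{rem}
Optimality is relative to the data. Further information, such as a second Lyapunov function or a bound on the rates outside $\bbF_n$, may give smaller bounds. Without the hypotheses of (ii) and (iii), the optimal value is still (\ref{Eopt}) and $\Eopt(n)\le E^*(n)$, but we do not claim equality; see Theorem~\ref{thm-conv}(ii).
\end{rem}

\begin{rem}
To evaluate the bounds, compute the rows of $\vc{G}$ indexed by $\bbB$, then $\vc{\psi}$ and $\vc{\chi}$ on $\bbB$, and solve (\ref{Delta}) at each point of $\calV_n$. There are $O(|\bbB|^2)$ points, and at most $3|\bbB|$ when $\ol{v}_{\bbB}\le\vn$. No parameter like $\beta$ has to be tuned. If $\omega$ is inconvenient, one may use $\omega\equiv1$ and $\omega_*=0$. The proofs of Theorem~\ref{thm-main}(i) and of Theorems~\ref{thm-compare}, \ref{thm-conv} and \ref{thm-rate} remain valid with this choice.
\end{rem}

\subsection{Comparison with the earlier bounds}\label{subsec-compare}

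Fix $\beta>0$ and $N\ge K$ with $\ol{\phi}{}_{K,N}^{(\beta)}>0$. From now on, the reference state $o$ is a maximizer in (\ref{phi}). Let $\vc{h}$ be column $o$ of $(\vc{I}-\vc{Q}_{\bbF_N}/\beta)^{-1}$, extended by zero, and put
\[
c=\frac{b}{\beta\ol{\phi}{}_{K,N}^{(\beta)}},\qquad\vc{u}=\vc{v}+c(\vc{e}-\vc{h}).
\]
We have $\vc{0}\le\vc{h}\le\vc{e}$ and $c\beta\vc{h}\ge b\vc{1}_{\bbF_K}$. Also $\vc{Q}\vc{h}\ge\beta(\vc{h}-\vc{1}_{\{o\}})$, with equality on $\bbF_N$. Therefore
\begin{equation}
\vc{v}\le\vc{u}\le\vc{v}+c\vc{e},\qquad(\vc{Q}\vc{u})(y)\le-f(y)\quad\mbox{for all }y\ne o.\label{u}
\end{equation}
Let $n\ge N\vee1$ and $\vc{\xi}=\vc{\mu}\vc{G}$ with $\vc{\mu}\ge\vc{0}$. Since $\vc{h}$ vanishes outside $\bbA$,
\begin{equation}
\vc{\xi}\vc{Q}\vc{u}=\vc{\xi}\vc{Q}\vc{v}+c\vc{\mu}\vc{h}\ge\vc{\xi}\vc{Q}\vc{v}.\label{uv}
\end{equation}
By (\ref{minor}), the vector $\vc{\xi}-\xi(o)\vc{\nu}_n$ is nonnegative, and it vanishes at $o$. So (\ref{u}) yields
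\begin{equation}
(\vc{\xi}-\xi(o)\vc{\nu}_n)\vc{f}\le\xi(o)\,\vc{\nu}_n\vc{Q}\vc{u}-\vc{\xi}\vc{Q}\vc{u}.\label{remainder}
\end{equation}
The idea of splitting off the part of a regeneration cycle that precedes the first exit is also the basis of \cite{GZ25,IG22}. We apply it to $\vc{p}$ and to the points of $\calV_n$.

\begin{lem}\label{lem-regen}
Let $n\ge N\vee1$ and $\vc{p}=\vc{\mu}'\vc{G}$ with $\vc{\mu}'\ge\vc{0}$. Then $\vc{\nu}_n\vc{Q}\vc{u}\ge0$ and
\[
E^*(n)\le4p(o)\,\vc{\nu}_n\vc{Q}\vc{u}-2\vc{p}\vc{Q}\vc{u}.
\]
\end{lem}

\begin{proof}
We have $\Omega(t)\le\omega(0)t$, with equality for $t\le\ol{v}_{\bbB}$. Hence $\vc{\chi}\le\omega(0)\vc{\psi}$ on $\bbB$, and each pair in (\ref{pairs}) satisfies $0\le m\le M\le\vc{\mu}\vc{\psi}$. Consequently, for $(\vc{\xi},s)\in\calV_n$,
\[
0\le1-\vc{\xi}\vc{e}\le s\le\vc{\xi}\vc{Q}\vc{v}.
\]
Put $\vc{r}=\vc{\xi}-\xi(o)\vc{\nu}_n$ and $\vc{r}'=\vc{p}-p(o)\vc{\nu}_n$. By (\ref{uv}) and (\ref{remainder}),
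\[
\vc{r}\vc{f}+s\le\xi(o)\,\vc{\nu}_n\vc{Q}\vc{u},\qquad\vc{r}'\vc{f}\le p(o)\,\vc{\nu}_n\vc{Q}\vc{u}-\vc{p}\vc{Q}\vc{u}.
\]
As $\vc{\xi}\ne\vc{0}$, the first inequality forces $\xi(o)>0$ and $\vc{\nu}_n\vc{Q}\vc{u}\ge0$. With $\theta=p(o)/\xi(o)$ we obtain
\[
\theta(\vc{r}\vc{f}+s)+\vc{r}'\vc{f}\le L:=2p(o)\,\vc{\nu}_n\vc{Q}\vc{u}-\vc{p}\vc{Q}\vc{u}.
\]
From $\theta\vc{\xi}-\vc{p}=\theta\vc{r}-\vc{r}'$ we get $1-\theta=\vc{r}'\vc{e}-\theta(\vc{r}\vc{e}+1-\vc{\xi}\vc{e})$, and so $|1-\theta|\le L$. For $\vc{0}\le\vc{g}\le\vc{f}$ and $0\le s'\le s$, it follows that
\[
|\vc{\xi}-\vc{p}|\,\vc{g}+s'\le|1-\theta|(\vc{\xi}\vc{g}+s')+\theta(\vc{r}\vc{g}+s')+\vc{r}'\vc{g}\le L(\vc{\xi}\vc{g}+s'+1).
\]
By (\ref{Delta2}), $\Delta(\vc{\xi},s)\le2L$.
\end{proof}

In the rest of the paper, $\vc{p}=\pin$. The balance equations of the truncation say that $-\pin\vc{Q}_{\bbA}$ is supported on $\bbL_n$, where it equals $\sum_{k\le n}\pin(k)\sum_{\ell>n}\vc{Q}(k;\ell)\ge\vc{0}$. Thus Lemma~\ref{lem-regen} applies, and for admissible $\vc{w}$,
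\begin{equation}
\pin\vc{Q}\vc{w}=\sum_{k=0}^n\pin(k)\sum_{\ell>n}\vc{Q}(k;\ell)\{\vc{w}(\ell)-\vc{w}(n)\}.\label{pQw}
\end{equation}

\begin{thm}\label{thm-compare}
For $n\ge N\vee1$, we have $E^*(n)\le E_c(n)$ with $c=b/(\beta\ol{\phi}{}_{K,N}^{(\beta)})$. In particular, $E^*(n)$ is at most the error decay function of \cite[Theorem~2.1]{Masu17} whenever $\ol{\phi}{}_{K,n}^{(\beta)}\ge\ol{\phi}{}_K^{(\beta)}/2$, and hence for all large $n$.
\end{thm}

\begin{proof}
By (\ref{nu-id}) and (\ref{minor}),
\[
p(o)\,\vc{\nu}_n\vc{Q}\vc{u}\le\sum_{k=0}^n\pin(k)\sum_{\ell>n}\vc{Q}(k;\ell)\vc{u}(\ell).
\]
Substituting this and (\ref{pQw}) into Lemma~\ref{lem-regen} gives
\[
E^*(n)\le2\sum_{k=0}^n\pin(k)\sum_{\ell>n}\vc{Q}(k;\ell)\{\vc{u}(\ell)+\vc{u}(n)\},
\]
which is at most $E_c(n)$ by (\ref{u}). For the second assertion, take $N=n$.
\end{proof}

\section{Convergence and Decay Rate of the Error Bounds}\label{sec-conv}

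In this section $n\to\infty$, with any choice of $\bbB$ satisfying (\ref{entrance}) for each $n$. We keep $N$, $o$, $c$ and $\vc{u}$ fixed as in Section~\ref{subsec-compare}. As in \cite[Theorem~2.2]{Masu17}, we assume the following.

\begin{cond}\label{cond-mono}
The vector $\vc{v}$ is level-wise nondecreasing: $\vc{v}(k)\le\vc{v}(k+1)$ for all $k\ge1$.
\end{cond}

By (\ref{uv}) and (\ref{pQw}), this gives $\pin\vc{Q}\vc{u}\ge\pin\vc{Q}\vc{v}\ge0$. Also $p(o)\vc{\nu}_n\vc{e}\le1$ by (\ref{minor}). Lemma~\ref{lem-regen} therefore yields
\begin{equation}
E^*(n)\le4\varepsilon_n,\qquad\varepsilon_n:=\frac{\vc{\nu}_n\vc{Q}\vc{u}}{\vc{\nu}_n\vc{e}},\qquad n\ge N\vee1.\label{eps}
\end{equation}
Convergence is governed by the number
\[
\delta=\vc{\pi}(\vc{Q}\vc{v}),
\]
which lies in $[0,\infty)$ by Lemma~\ref{lem-pos}. It can be positive although $\vc{\pi}\vc{Q}=\vc{0}$; see Section~\ref{subsec-counter}.

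\begin{thm}\label{thm-conv}
Suppose that Condition~\ref{cond-mono} holds.
\begin{enumerate}
\item For all $n\ge K\vee1$,
\[
\frac{2\delta}{1+2\delta}\le\Eopt(n)\le E^*(n),
\]
and $\limsup_{n\to\infty}E^*(n)\le4\delta$. Thus $E^*(n)\to0$ if and only if $\delta=0$. If $\delta>0$, no error decay function deduced from the data tends to zero.
\item If $\delta=0$, $\vn\to\infty$ and $\bbB=\bbF_n$, then $\limsup_{n\to\infty}E^*(n)/\Eopt(n)\le2$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Since $\vc{h}$ has finite support, $\vc{\pi}|\vc{Q}\vc{h}|<\infty$ and $\vc{\pi}\vc{Q}\vc{h}=0$. Hence $\vc{\pi}\vc{Q}\vc{u}=\delta$. By (\ref{nu-lim}) and dominated convergence, $\varepsilon_n\to\delta$. So (\ref{eps}) gives the bound on the upper limit.

For the lower bound we may assume $\delta>0$. Then $\vc{v}$ is unbounded, for otherwise Lemma~\ref{lem-pos} applied to $(\sup_yv(y))\vc{e}-\vc{v}$ would give $\delta\le0$. Let $U(t)\ge0$ be the right side of (\ref{P2}) minus its left side, for $\vc{x}=\vc{\pi}$. Then
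\[
\lim_{t\to\infty}U(t)=\vc{\pi}_{\bbA}\vc{Q}\vc{v}-\vc{\pi}_{\Ac}\vc{f}\ge\delta.
\]
Given $0<\delta'<\delta$, choose $y\in\Ac$ such that $U(t)\ge\delta'$ for all $t\ge v(y)$. The probability vector $\vc{x}$ proportional to $\vc{\pi}+(\delta'/f(y))\vc{\iota}_y$ belongs to $\calP_n$, and $\vc{x}_{\Ac}\vc{f}\ge\delta'/(1+\delta')$. By (\ref{Delta-low}) and (\ref{Eopt}), $\Eopt(n)\ge2\delta'/(1+2\delta')$. Now let $\delta'\uparrow\delta$.

(ii) Put $d_n=\psi(o)/(\vc{G}\vc{e})(o)$. By (\ref{uv}), $\varepsilon_n=\{\psi(o)+ch(o)\}/(\vc{G}\vc{e})(o)$. Since $\psi(o)\ge\vn-v(o)\to\infty$, we have $d_n\sim\varepsilon_n\to0$. For large $n$, the construction (\ref{extremal}) applies with $a=o$. By (\ref{extremal2}), it gives $\vc{x}\in\calP_n$ with $\vc{x}_{\Ac}\vc{f}\ge d_n/(1+d_n)$. So $\Eopt(n)\ge2d_n/(1+2d_n)$, and (\ref{eps}) completes the proof.
\end{proof}

\begin{rem}
Either of the following conditions implies $\delta=0$.

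(a) $\sum_y\pi(y)|q(y,y)|v(y)<\infty$. This follows from Fubini's theorem.

(b) There is an admissible $\vc{v}^\sharp>\vc{0}$ such that $\vc{Q}\vc{v}^\sharp$ is bounded above and $v(y)/v^\sharp(y)\to0$ as the level of $y$ tends to infinity. Indeed, for each $\epsilon>0$ the vector $\epsilon\vc{v}^\sharp-\vc{v}$ is bounded below. After adding a constant, Lemma~\ref{lem-pos} gives $\delta\le\epsilon\,\vc{\pi}\vc{Q}\vc{v}^\sharp$.

The sufficient condition for convergence in \cite[Theorem~2.2]{Masu17} is $\sup_n\sum_y{}_{(n)}\pi(y)|q(y,y)|v(y)<\infty$. It implies (a) by Fatou's lemma, because (\ref{minor}) and (\ref{remainder}) give
\[
\pin\ge\frac{\vc{\nu}_n}{(1+\varepsilon_n)\vc{\nu}_n\vc{e}}\to\frac{\vc{\pi}}{1+\delta}.
\]
\end{rem}

We next bound the decay rate by a tail sum of $\vc{\pi}$. Unlike \cite[Theorem~2.4]{Masu17}, this needs no second solution of the drift condition.

\begin{thm}\label{thm-rate}
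Under Condition~\ref{cond-mono}, for $n\ge N\vee1$ and $v(o)\le t<\vn$,
\[
E^*(n)\le\frac{4}{\pi(o)\vc{\nu}_n\vc{e}}\cdot\frac{\vn+c}{\vn-t}\Bigg\{\delta+\sum_{y:\,v(y)>t}\pi(y)\,|(\vc{Q}\vc{v})(y)|\Bigg\},
\]
where $\pi(o)\vc{\nu}_n\vc{e}\uparrow1$ as $n\to\infty$.
\end{thm}

\begin{proof}
Let $\vc{w}=\vc{v}-\vc{v}\wedge t$. Then $w(o)=0$, and $\vc{u}\le\frac{\vn+c}{\vn-t}\vc{w}$ on $\Ac$. Applying (\ref{nu-id}) to $\vc{u}$ and to $\vc{w}$, and then (\ref{nu-lim}), we obtain
\[
\pi(o)\,\vc{\nu}_n\vc{Q}\vc{u}\le\frac{\vn+c}{\vn-t}\,\pi(o)\,\vc{\nu}_n\vc{Q}\vc{w}\le\frac{\vn+c}{\vn-t}\,\vc{\pi}(\vc{Q}\vc{w})^+.
\]
Lemma~\ref{lem-pos} for $\vc{v}$ and $\vc{v}\wedge t$ shows that $\vc{\pi}|\vc{Q}\vc{w}|<\infty$ and $\vc{\pi}\vc{Q}\vc{w}\le\delta$. Hence $\vc{\pi}(\vc{Q}\vc{w})^+\le\delta+\vc{\pi}(\vc{Q}\vc{w})^-$. If $v(y)\le t$, then $w(y)=0$ and $(\vc{Q}\vc{w})(y)\ge0$. If $v(y)>t$, then $(\vc{Q}\vc{w})(y)\ge(\vc{Q}\vc{v})(y)$. So $\vc{\pi}(\vc{Q}\vc{w})^-$ is at most the sum in the statement, and (\ref{eps}) gives the result.
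\end{proof}

\begin{coro}\label{coro-order}
Suppose that Condition~\ref{cond-mono} holds, $\delta=0$, $\vn\to\infty$, and $|\vc{Q}\vc{v}|\le C\vc{f}$ for a constant $C$. Suppose also that, for some $\theta\in(0,1)$,
\[
\sum_{y:\,v(y)>\theta\vn}\pi(y)f(y)=O(\vc{\pi}_{\ol{\bbF}_n}\vc{f}).
\]
Then $E^*(n)$, the true error $|\vc{\pi}-\pin|\,\vc{f}$ and the tail $\vc{\pi}_{\ol{\bbF}_n}\vc{f}$ have the same order as $n\to\infty$.
\end{coro}

\begin{proof}
We have $\vc{\pi}_{\ol{\bbF}_n}\vc{f}\le|\vc{\pi}-\pin|\,\vc{f}\le(b+1)E^*(n)/2$. Apply Theorem~\ref{thm-rate} with $t=\theta\vn$.
\end{proof}

Every approximation supported on $\bbF_n$ has error at least $\vc{\pi}_{\ol{\bbF}_n}\vc{f}$. Under the conditions of the corollary, the LC-block-augmented truncation is therefore best possible up to a constant factor, whether or not $\vc{Q}$ is block monotone.

\begin{rem}\label{rem-general}
The upper bounds in this section use only three facts: the finite sets $\bbA$ increase to $\bbF$; $\vc{p}=\vc{\mu}'\vc{G}$ with $\vc{\mu}'\ge\vc{0}$; and $\vc{p}\vc{Q}\vc{v}\ge0$. The second holds for every stationary distribution of every augmentation of $\vc{Q}_{\bbA}$. The third then holds if $\bbA$ is a sublevel set of $\vc{v}$, since $\vc{p}\vc{Q}\vc{v}=\vc{\mu}'\vc{\psi}$. So if $\delta=0$ and $\vc{v}$ has finite sublevel sets, all augmented truncations on these sets converge to $\vc{\pi}$ in the $\vc{f}$-weighted norm.
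\end{rem}

\section{Application to Level-Dependent Quasi-Birth-and-Death Processes}\label{sec-appl}

We now assume that $\vc{Q}(k;\ell)=\vc{O}$ for $|k-\ell|\ge2$. We specialize the bounds, compare them with the earlier ones in two examples, and show that convergence can fail when $\delta>0$.

\subsection{Form of the error bound}

We may take $\bbB=\bbL_n$. Only the last block row of $\vc{G}$ is then needed. On $\bbL_n$ we have
\[
\vc{\psi}(n)=\vc{G}(n;n)\vc{Q}(n;n+1)\vc{v}(n+1)-\vc{v}(n),
\]
and $\vc{\chi}(n)$ is given by the same formula with $\Omega(\vc{v})$ in place of $\vc{v}$.

For the M/M/$s$ retrial queue, Masuyama \cite[Section~4.2]{Masu17} takes both $\vc{v}$ and $\vc{f}$ proportional to the vector with entries $\alpha^k$ in the phases $i<s$ and $\alpha^k/\gamma$ in phase $s$, where $\alpha^{-1}<\gamma<1$. Each $\bbF_n$ is then a sublevel set of $\vc{v}$, and all parts of Theorem~\ref{thm-main} apply. For $n\ge K\vee1$, the optimal error decay function for these data is thus a maximum over at most $3(s+1)$ points.

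\subsection{Birth-and-death processes}

Suppose that there is one phase, the birth rates are $\lambda_k$, and $\vc{f}=\vc{e}$. Then $\pin=\vc{\pi}_{\bbA}/\vc{\pi}_{\bbA}\vc{e}$, so the true error is $|\vc{\pi}-\pin|\,\vc{e}=2\vc{\pi}_{\Ac}\vc{e}$. Also $G(n,\cdot)=\vc{\pi}_{\bbA}/(\pi(n)\lambda_n)$. By (\ref{Pinf}), every solution $\vc{v}$ of (\ref{drift}) satisfies
\begin{equation}
R_n:=\pi(n)\lambda_n\{v(n+1)-v(n)\}=\vc{\pi}_{\bbA}\vc{Q}\vc{v}\ge\vc{\pi}_{\Ac}\vc{e},\qquad n\ge K\vee1.\label{Rn}
\end{equation}
With $\bbB=\{n\}$ we have $\chi(n)=\psi(n)=v(n+1)-v(n)$, and (\ref{TV}) becomes
\[
D^*(n)=\frac{2R_n}{\vc{\pi}_{\bbA}\vc{e}+R_n}.
\]
Since $\vc{f}=\vc{e}$, Theorem~\ref{thm-main} also gives $D^*(n)\le E^*(n)\le2D^*(n)$.

\medskip\noindent\emph{The M/M/1 queue.}
Take birth rate $\rho<1$, death rate $1$ and $v(k)=k/(1-\rho)$. Then $R_n=\rho^{n+1}$, and $D^*(n)=2\rho^{n+1}$ equals the true error for every $n$. By (\ref{Rn}), any solution $\vc{v}$ grows at least linearly, so (\ref{Ec}) has order at least $n\rho^n$. With regeneration state $0$, the approximation used in \cite{GZ25,IG22} is $\vc{\nu}_n/\vc{\nu}_n\vc{e}$, whose entries are proportional to $\rho^k-\rho^{n+1}$. Its error at state $0$ alone is asymptotic to $(1-\rho)^2n\rho^{n+1}$. Those total variation bounds therefore also have order at least $n\rho^n$.

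\medskip\noindent\emph{Polynomial tails.}
Take birth rate $1$ and death rate $(1+1/k)^\alpha$ at $k\ge1$, where $\alpha>1$. Then $\pi(k)\propto(k+1)^{-\alpha}$ and $\vc{\pi}_{\Ac}\vc{e}\sim n\pi(n)/(\alpha-1)$. For $\epsilon>0$, let
\[
v(k)=\frac{(1+\epsilon)k^2}{2(\alpha-1)}.
\]
Then $(\vc{Q}\vc{v})(k)\to-(1+\epsilon)$, so (\ref{drift}) holds for suitable $b$ and $K$, and
\[
\lim_{n\to\infty}\frac{D^*(n)}{|\vc{\pi}-\pin|\,\vc{e}}=1+\epsilon.
\]
Here $\delta=\lim_nR_n=0$. By Corollary~\ref{coro-order}, $E^*(n)$ has the true order $n^{1-\alpha}$ even with $\bbB=\bbF_n$, that is, without any knowledge of the entrance states.

In contrast, (\ref{Rn}) forces every solution $\vc{v}$ to grow at least quadratically. Hence (\ref{Ec}) has order at least $n^{2-\alpha}$, and it does not tend to zero if $\alpha\le2$. The hypothesis $\vc{\pi}\vc{v}<\infty$ of \cite[Theorem~2.1]{Masu17} fails for all $\alpha\le3$.

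\subsection{A counterexample to convergence}\label{subsec-counter}

Infanger, Glynn and Liu \cite[Theorem~1]{IGL22} proved, in discrete time, that all augmented truncations on the sublevel sets of $\vc{v}$ converge to $\vc{\pi}$, provided that $\vc{f}$ has finite sublevel sets. They asked \cite[Section~2]{IGL22} whether this remains true when $\vc{f}=\vc{e}$ and only $\vc{v}$ has finite sublevel sets. By Remark~\ref{rem-general}, applied to $\vc{Q}=\vc{P}-\vc{I}$, it is true if $\delta=0$. We show that it is false in general. Other examples of non-convergence that exploit the parity of the level appear in \cite{IGL22,Masu19}.

Let $\bbS_0=\{0\}$ and $\bbS_1=\{0,1\}$. Put $y_k=(k,k\bmod2)$ for $k\ge0$, and let $z_k$ be the other state of level $k\ge1$. The nonzero off-diagonal rates are, for $k\ge1$,
\[
q(y_{k-1},y_k)=1,\quad q(y_k,y_{k-1})=2+2^{1-k},\quad q(y_k,z_k)=2^{-k},\quad q(z_k,y_{k-1})=2^{1-k}.
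\]
Let $v=2^k$ on level $k$. Then $\vc{Q}\vc{v}=-\vc{e}+2\cdot\vc{1}_{\bbF_0}$, and the nonempty sublevel sets of $\vc{v}$ are the sets $\bbF_n$. The chain is irreducible with bounded rates, so it is ergodic by Foster's criterion.

The LC-block-augmented truncation redirects the jump $y_n\to y_{n+1}$ to $z_n$. For $\vc{p}=\pin$, the balance of flow at the states $z_k$ and between adjacent levels gives
\begin{gather*}
p(y_{k-1})=(2+3\cdot2^{-k})\,p(y_k),\qquad1\le k<n,\\
p(y_{n-1})=3(1+2^{-n})\,p(y_n),\qquad2^{1-n}p(z_n)=(1+2^{-n})\,p(y_n).
\end{gather*}
Consequently,
\[
p(z_n)=\frac{p(y_0)}{3}\prod_{k=1}^{n-1}\bigl(1+3\cdot2^{-k-1}\bigr)^{-1}\ge\frac{\exp(-3/2)}{3}\,p(y_0).
\]
Convergence to $\vc{\pi}$ in total variation would give both $p(y_0)\to\pi(y_0)>0$ and $p(z_n)\to0$, which is impossible. So $\pin$ does not converge to $\vc{\pi}$, and $\delta>0$ by Theorem~\ref{thm-conv}. The stochastic matrix $\vc{P}=\vc{I}+\vc{Q}/5$, with Lyapunov function $5\vc{v}$, gives the counterexample in discrete time.

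\appendix
\section{Proof of Lemma~\ref{lem-flow}}\label{app}

We use a separation argument of the kind that Strassen \cite{Stra65} used to construct martingales with given marginals.

Let $\vc{\mu}$ be as in (\ref{P1}), and put $\vc{\eta}=\vc{x}_{\bbA}\vc{Q}_{\bbA,\Ac}=\vc{\mu}\vc{H}$, so that $\vc{\eta}\vc{e}=\vc{\mu}\vc{e}<\infty$. Let $\bbW=\{y\in\Ac:x(y)>0\}$ and $\bbU=\bbW\cup\bbB$; both sets are finite. Put $\kappa(y)=x(y)f(y)$ for $y\in\bbW$. By (\ref{dynkin}), condition (\ref{P2}) says that
\begin{equation}
\sum_{y\in\bbW:\,v(y)\le t}\kappa(y)\le(\vc{\eta}-\vc{\mu})(\vc{v}\wedge t),\qquad t\ge0.\label{A1}
\end{equation}

Let $s_0=\min_{a\in\bbB}v(a)$. Run the jump chain of $\vc{Q}$ from $y\in\Ac$ until it enters $\bbA$. This happens almost surely, at a state of $\bbB$. Along the stopped chain $v$ is a nonnegative supermartingale, so $v(y)\ge s_0$. As $(\vc{Q}\vc{v})(y)<0$, some state of $\Ac\cup\bbB$ has a smaller value of $v$ than $y$. Hence
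\begin{equation}
v(y)>s_0\quad\mbox{for all }y\in\Ac.\label{A2}
\end{equation}

For $s\ge s_0$, let $\mathcal{S}(s)$ be the nonempty polytope of probability vectors $\vc{\gamma}$ on $\bbU$ with $\vc{\gamma}\vc{v}\le s$. In $\mathbb{R}^{\bbU}\times\mathbb{R}^{\bbW}$, consider the set
\[
\mathcal{C}=\Bigg\{\Big(\vc{\eta}_{\bbW}-\vc{\mu}+\sum_{y\in\Ac\setminus\bbW}\eta(y)\vc{\gamma}_y,\ -\vc{\kappa}\Big):\ \vc{\gamma}_y\in\mathcal{S}(v(y))\Bigg\}.
\]
It is convex. Since $\vc{\eta}$ is summable, it is a continuous image of a product of compact sets, and so it is compact. Let $\mathcal{D}$ be the convex cone generated by the vectors
\[
\bigl(\vc{\iota}_y-\vc{\iota}_z,\ \{v(z)-v(y)\}\vc{\iota}_y\bigr)\quad(y\in\bbW,\ z\in\bbU\setminus\{y\}),\qquad(\vc{0},\vc{\iota}_y)\quad(y\in\bbW).
\]
This cone is finitely generated and hence closed.

Suppose that $\mathcal{C}$ and $\mathcal{D}$ have a common point. Define the rows of $F$ as follows, setting all unspecified entries to zero. For $y\in\bbA$, use (i). For $y\in\bbW$, let $F(y,z)$ be the coefficient of the generator indexed by $(y,z)$. For $y\in\Ac\setminus\bbW$, let $F(y,\cdot)=\eta(y)\vc{\gamma}_y$. Then $F$ has finite total sum and satisfies (i) and (ii). On $\Ac\setminus\bbW$, (iii) and (iv) hold by construction. Equality of the second components gives (iv) on $\bbW$. Equality of the first components gives (iii) on $\bbW$, and also $\sum_{y\in\Ac}F(y,a)=\mu(a)$ for $a\in\bbB$. The latter is trivial for $a\in\bbA\setminus\bbB$. Since $\vc{x}_{\bbA}\vc{Q}_{\bbA}+\vc{\mu}=\vc{0}$, (iii) holds on $\bbA$ as well.

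It remains to rule out $\mathcal{C}\cap\mathcal{D}=\emptyset$. In that case some linear functional $(\vc{\zeta},\vc{\lambda})\in\mathbb{R}^{\bbU}\times\mathbb{R}^{\bbW}$ is nonnegative on $\mathcal{D}$ and negative on $\mathcal{C}$. Nonnegativity on $\mathcal{D}$ means that $\vc{\lambda}\ge\vc{0}$ and
\begin{equation}
\zeta(z)\le\zeta(y)+\lambda(y)\{v(z)-v(y)\},\qquad y\in\bbW,\ z\in\bbU.\label{A3}
\end{equation}
For $s\ge s_0$, let $\varphi(s)=\max\{\vc{\gamma}\vc{\zeta}:\vc{\gamma}\in\mathcal{S}(s)\}$. This is the least nondecreasing concave majorant of the finitely many points $(v(z),\zeta(z))$, $z\in\bbU$. It is piecewise linear and eventually constant, so
\[
\varphi(s)=c_0+\sum_{j=1}^Jc_j\,(s\wedge t_j)\quad\mbox{with }J\ge0,\ c_1,\dots,c_J>0,\ t_1,\dots,t_J>s_0.
\]
For $y\in\bbW$, averaging (\ref{A3}) over $z$ gives $\varphi(s)\le\zeta(y)+\lambda(y)\{s-v(y)\}$ for all $s\ge s_0$. Hence $\varphi(v(y))=\zeta(y)$. By (\ref{A2}), $\varphi$ has a left derivative at $v(y)$, and the same inequality shows that this derivative is at least $\lambda(y)$. That is,
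\[
\lambda(y)\le\sum_{j\ge1:\,t_j\ge v(y)}c_j.
\]
Combining this with (\ref{A1}), $\vc{\eta}\vc{e}=\vc{\mu}\vc{e}$ and $\varphi(v(a))\ge\zeta(a)$ for $a\in\bbB$, we obtain
\[
\vc{\kappa}\vc{\lambda}\le\sum_{j=1}^Jc_j(\vc{\eta}-\vc{\mu})(\vc{v}\wedge t_j)\le\sum_{y\in\Ac}\eta(y)\varphi(v(y))-\vc{\mu}\vc{\zeta}.
\]
But the maximum of the functional over $\mathcal{C}$ equals
\[
\sum_{y\in\Ac}\eta(y)\varphi(v(y))-\vc{\mu}\vc{\zeta}-\vc{\kappa}\vc{\lambda},
\]
which we have just shown to be nonnegative. This contradiction proves the lemma.\hfill$\Box$

\end{document}
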